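\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{thmp}{Theorem}[section]
\newtheorem{propp}[thmp]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{paragr}[thm]{}
\newtheorem{paragrp}[thmp]{}
\newtheorem*{notation}{Notation and terminology}
\newtheorem*{organization}{Organization of the paper}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand\C{\mathcal{C}}
\newcommand\K{\mathcal{K}}
\newcommand\LF{\mathcal{L}}
\newcommand\Sp{\mathcal{S}}
\newcommand\Op{\mathcal{O}\mathrm{p}}
\newcommand\Cat{\mathcal{C}\mathrm{at}_\infty}
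\newcommand\An{\mathrm{AnMnd}}
\newcommand\Th{\mathrm{Th}}
\newcommand\Fin{\mathrm{Fin}}
\newcommand\El{\mathrm{El}}
\newcommand\id{\mathrm{id}}
\newcommand\Z{\mathbf{Z}}
\newcommand\F{\mathbf{F}_2}
\DeclareMathOperator\Alg{Alg}
\DeclareMathOperator\Fun{Fun}
\DeclareMathOperator\Map{Map}
\DeclareMathOperator\Path{Path}
\DeclareMathOperator\pt{pt}
\DeclareMathOperator*\colim{colim}

\title[On the unicity of the $(\infty,1)$-category of $\infty$-operads]
{On the unicity of the $(\infty,1)$-category\\ of $\infty$-operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the $(\infty,1)$-category of $\infty$-operads by axioms. We
prove that a presentable $(\infty,1)$-category with a class of left fibrations
satisfies six Giraud-type conditions if and only if it is the
$(\infty,1)$-category of $\infty$-operads over some $\infty$-operad, which is
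then unique up to a contractible space of choices. The conditions involve no
trees, symmetric groups, composition law or interval. Among the theories so
defined, that of $\infty$-operads is the universal one. This is the operadic
counterpart of the unicity theorems of To\"en and of Barwick and
Schommer-Pries. As a special case, we obtain a characterization of
$(\infty,1)$-categories in which the interval is constructed from the axioms.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An $\infty$-operad can be defined as a simplicial operad, as a fibration over
pointed finite sets \cite{HA}, as a dendroidal set or a dendroidal Segal space
\cite{CMSegal}, as a Segal operad \cite{Barwick} or as an analytic monad
\cite{GHK}. A long series of papers has established that these definitions
lead to the same $(\infty,1)$-category $\Op$; see \cite{CMSegal, CMSimp,
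Barwick, CHH, HM, GHK, HauLaw}. Each definition builds in the combinatorics of
operations with several inputs, and the comparison theorems do not say which
general properties single out $\Op$.

For $(\infty,1)$-categories, this question was answered by To\"en
\cite{Toen}. His theorem has two halves. The first says that a homotopy theory
with an interval, subject to seven axioms modelled on those of Giraud, is
equivalent to the theory of $(\infty,1)$-categories. The second says that the
equivalence is unique up to taking opposites. Barwick and Schommer-Pries
\cite{BSP} proved both halves for $(\infty,n)$-categories, with axioms
referring to a category of strict $n$-categories.

For $\infty$-operads, the second half is due to Ara, Groth and Guti\'errez
\cite{AGG}, who proved that the space of autoequivalences of $\Op$ is
contractible. To our knowledge the first half has been missing. The existing
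axioms do not carry over as they stand, since both lists ask for internal homs
and $\Op$ is not cartesian closed (see \cite{BLR} for its exponentiable
morphisms).

\medskip

In this paper, we supply the first half. We start from a presentable
$(\infty,1)$-category $\C$ with a factorization system, whose right class we
call the left fibrations. There are no other data. A \emph{point} is a
non-initial object $p$ such that every morphism to $p$ from a non-initial
object has a section. We call $\C$ a \emph{theory of operads} if the following
conditions hold (they are made precise in Definition~\ref{def:theory}):
\begin{enumerate}[label=(T\arabic*)]
\item the tensoring of $\C$ over spaces preserves limits;
\item left fibrations satisfy descent;
\item left fibrations over a point are spaces, and equivalences and sifted
colimits of left fibrations are detected on points;
\item the left fibration generated by finitely many points of an object
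depends continuously on this object;
\item essentially surjective and fully faithful morphisms, both defined in
terms of left fibrations, form a factorization system;
\item every point is the target of a morphism which is not a left fibration.
\end{enumerate}
Our main result is the following (Theorems~\ref{thm:main} and
\ref{thm:moduli}).

\begin{thm*}
For every $\infty$-operad $O$, the slice $\Op_{/O}$ is a theory of operads.
Conversely, for every theory of operads $\C$, the space of pairs consisting of
an $\infty$-operad $O$ and an equivalence of theories $\C\simeq\Op_{/O}$ is
contractible.
\end{thm*}

The $\infty$-operad $O$ is read off from the terminal object of $\C$: its
algebras are the left fibrations over that object. One finds spaces for
$(\infty,1)$-categories, monoids for non-symmetric $\infty$-operads, and
commutative monoids for $\infty$-operads. The last case is characterized by a
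semiadditivity axiom, and also by a universal property: $\Op$ is the only
theory of which every theory is a slice in a unique way
(Theorem~\ref{thm:unicity}). In the first case we get a form of To\"en's
theorem which does not assume an interval (Corollary~\ref{coro:cat}).

The strategy of \cite{Toen, BSP, AGG} is to work with a small dense
subcategory of shapes. Our axioms provide no such subcategory, and most of the
proof consists in constructing one. The operations of an object $P$ are
defined as the natural operations on the fibres of left fibrations over $P$.
A priori they may repeat or discard their variables. Testing them on the
tensors of $P$ with spaces attaches a Boolean ring to each variable. We show
that this ring is finite, and that its atoms are the occurrences of the
variable. This yields a notion of \emph{linear} operation, which is
corepresentable. We then prove that the object corepresenting the linear
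operations over a point is an interval. With this interval we show that the
other corepresenting objects are corollas, and by glueing corollas that linear
operations compose. Thus every object of $\C$ has an analytic monad, and
descent shows that this construction is an equivalence onto a slice of $\Op$.

The last step rests on the description of $\infty$-operads by analytic monads,
due to Gepner, Haugseng and Kock \cite{GHK} and Haugseng \cite{HauLaw}; we do
not reprove it. The factorization system we axiomatize is the comprehensive
factorization of Street and Walters \cite{SW}, extended to operads by Berger
and Kaufmann \cite{BK}. Pisani \cite{Pisani} has used such systems as a basis
for abstract category theory. Our linear operations are the generic elements
of Joyal \cite{Joyal} and Weber \cite{Weber}. The relation between Boolean
rings and product-preserving functors on non-empty finite sets is classical.

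\begin{organization}
Section~\ref{sec:review} collects the known results that we use. In
Section~\ref{sec:theories}, we state the axioms and verify them for the slices
of $\Op$. Linear operations are studied in Section~\ref{sec:linear}, and the
interval and the corollas in Section~\ref{sec:cells}. The classification of
theories and its consequences are proved in Section~\ref{sec:unicity}.
\end{organization}

\begin{notation}
We use quasi-categories as in \cite{HTT, HA}. We write $\Sp$ for the
quasi-category of spaces, $\Cat$ for that of small quasi-categories, and
$\Fin$ for the category of finite sets. Terminal objects are denoted by $1$,
or by $\ast$ in $\Sp$. The colimit of the constant diagram with value $P$
indexed by a space $K$ is denoted by $K\cdot P$. The fibre of $X\to K$ at $k$
is $X_k$. If $n$ is a finite set, we identify $\Sp_{/n}$ with $\Sp^n$.

A limit is \emph{weakly contractible} if its indexing quasi-category is.
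Products are wide pullbacks over the terminal object, so a functor between
complete quasi-categories which preserves weakly contractible limits and the
terminal object preserves all limits. A natural transformation is
\emph{cartesian} if its naturality squares are pullbacks. A functor on
$\Sp_{/K}$ preserving sifted colimits is determined by its restriction to the
quasi-category $\Fin_{/K}$ of finite sets over $K$
\cite[Proposition 5.5.8.15]{HTT}.
\end{notation}

\section{Review of $\infty$-operads and analytic monads}\label{sec:review}

This section fixes our conventions on $\infty$-operads and states the results
from the literature on which the paper depends.

\begin{paragrp}\label{par:op}
We denote by $\Op$ the presentable quasi-category of small coloured symmetric
$\infty$-operads. It contains the trivial operad $\eta$ and the corollas
$C_n$, and $\Op_{/\eta}\simeq\Cat$. The space of colours of $P$ is
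$P^\simeq=\Map(\eta,P)$. A morphism is essentially surjective if it is
surjective on equivalence classes of colours, and fully faithful if it induces
equivalences on all spaces of operations $P(x_1,\dots,x_n;y)$. These two
classes form a factorization system, in which a morphism factors through the
full suboperad on its image.

View $P$ as a complete dendroidal Segal space, and let $K$ be a space. The
Segal and completeness conditions only involve iterated pullbacks, so they
hold for the levelwise product $K\times P$. This product is therefore
$K\cdot P$.
\end{paragrp}

\begin{paragrp}
A morphism $E\to P$ of $\Op$ is a \emph{left fibration} if it is right
orthogonal to the inclusions of leaves $n\cdot\eta\to C_n$, $n\ge0$. This
means that an operation of $P$ lifts uniquely once its inputs are lifted. In
Lurie's model, it says that $E^\otimes\to P^\otimes$ is a left fibration.
\end{paragrp}

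\begin{propp}[Heuts, Lurie]\label{prop:alg}
The quasi-category of left fibrations over $P$ is equivalent to $\Alg_P(\Sp)$,
naturally in $P$, and the forgetful functor to $\Sp_{/P^\simeq}$ corresponds to
$E\mapsto E^\simeq$. This functor is conservative and preserves sifted
colimits. The free algebra on $X\to P^\simeq$ has total space
\begin{equation}\label{eq:free}
\coprod_{n\ge0}\bigl(\Map(C_n,P)\times_{(P^\simeq)^n}X^n\bigr)_{h\Sigma_n}.
\end{equation}
The functor $P\mapsto\Alg_P(\Sp)$ takes colimits to limits.
\end{propp}

\begin{proof}
The first assertion follows from straightening over $P^\otimes$ and
\cite[Proposition 2.4.2.5]{HA}; see also \cite{Heuts, Pratali}. For the
forgetful functor and its left adjoint, see \cite[Sections 3.1.3 and
3.2.3]{HA}. The map from \eqref{eq:free} to the free left fibration lifts an
operation and takes its output, so it is natural in $P$ and $X$. The last
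assertion holds because $\Map([m],\Alg_P(\Sp))$ is the space of morphisms from
$P$ to the large $\infty$-operad $\Fun([m],\Sp)^\times$.
\end{proof}

\begin{paragrp}
An endofunctor of $\Sp_{/K}$ is \emph{analytic} if it has the form
\[ X\longmapsto\colim_{b\in B}\prod_{i\in n_b}X_{x_i(b)}, \]
where $B$ is a space, each point $b$ of which is given a finite family of
inputs $x(b)\colon n_b\to K$ and an output in $K$. The points of $K$ are the
\emph{colours} and those of $B$ the \emph{operations}. A monad is analytic if
its underlying functor is analytic and its unit and multiplication are
cartesian.

We identify a monad $T$ with its monadic functor $\Alg(T)\to\Sp_{/K}$, as
allowed by \cite{HauLax}. A morphism $T\to T'$ of analytic monads is a map
$f\colon K\to K'$ together with a functor $f^*\colon\Alg(T')\to\Alg(T)$ lying
over the pullback along $f$, such that the induced transformation
$f_!T\to T'f_!$ is cartesian. This defines a quasi-category $\An$. We write
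$\eta$ for the identity monad of $\Sp$, and $C_n$ for the monad
$(X,Z)\mapsto(X,Z\amalg\prod_iX_i)$ on $\Sp^n\times\Sp$, which is free on one
$n$-ary operation.
\end{paragrp}

\begin{thmp}[Gepner--Haugseng--Kock]\label{thm:GHK}
The quasi-category $\An$ is equivalent to that of dendroidal Segal spaces. In
particular it is presentable, and generated under colimits by $\eta$ and the
$C_n$. The object $\eta$ corepresents colours, and $C_n$ corepresents $n$-ary
operations with numbered inputs.
\end{thmp}

\begin{proof}
This is the main theorem of \cite{GHK}.
\end{proof}

\begin{thmp}[Haugseng]\label{thm:Hau}
Consider the quasi-category of pairs consisting of an $\infty$-operad $P$ and
a map of spaces $K\to P^\simeq$ which is surjective on components. Sending
such a pair to $\Alg_P(\Sp)\to\Sp_{/K}$ defines an equivalence with $\An$.
\end{thmp}

\begin{proof}
This is the main theorem of \cite{HauLaw}, where these pairs are called pinned
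$\infty$-operads.
\end{proof}

\begin{paragrp}\label{par:completion}
We thus identify $\Op$ with the full subcategory of $\An$ on the pairs with
$K=P^\simeq$. The inclusion has a left adjoint $T\mapsto\widehat T$, which
forgets $K$. The unit $T\to\widehat T$ is surjective on colours and induces an
equivalence on algebras. By Proposition~\ref{prop:alg}, it follows that
$T\mapsto\Alg(T)$ takes colimits in $\An$ to limits. We call a morphism $f$ of
$\An$ a \emph{weak equivalence} if $\widehat f$ is an equivalence.
\end{paragrp}

\section{Theories of operads}\label{sec:theories}

We now introduce the axioms and show that the slices of $\Op$ satisfy them.

\subsection{Preliminaries on points and left fibrations}

\begin{paragr}
Let $\C$ be a presentable quasi-category with a factorization system generated
by a set of morphisms \cite[Proposition 5.5.5.7]{HTT}. We call the morphisms
in the right class \emph{left fibrations}. They are stable under base change
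and limits, and a morphism between two left fibrations over $P$ is a left
fibration \cite[Proposition 5.2.8.6]{HTT}. They form an accessible
localization of $\Fun([1],\C)$, so that the factorization is an accessible
functor. We call the second factor of a morphism $A\to P$ the left fibration
\emph{generated} by it.

Let $\LF(P)\subset\C_{/P}$ be the reflective subcategory of left fibrations. A
morphism $f\colon Q\to P$ induces a base change functor
$f^*\colon\LF(P)\to\LF(Q)$. Its left adjoint $f_!$ sends $E$ to the left
fibration generated by $E\to Q\to P$.
\end{paragr}

\begin{defi}
A \emph{point} is a non-initial object $p$ of $\C$ such that every morphism
$Q\to p$ with $Q$ non-initial has a section. A \emph{point of $P$} is a
morphism from a point to $P$.
\end{defi}

\begin{paragr}\label{par:points}
A morphism between points has a section which itself has a section, so it is
invertible. If $\C$ is generated under colimits by a set of objects, then
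every point receives a morphism from a non-initial one, and is a retract of
it. Hence the points of $P$ form a small space $\pt P$. If $p$ is a point, then
$\pt p$ is contractible.

The functor $\pt\colon\C\to\Sp_{/\pt1}$ is a restricted Yoneda embedding. Its
left adjoint $d$ sends a family of points to its colimit. In particular,
$\pt\colon\C\to\Sp$ is accessible and preserves weakly contractible limits. We
obtain functors
\[ U_P\colon\LF(P)\longrightarrow\Sp_{/\pt P},\qquad E\longmapsto\pt E, \]
natural in $P$ with respect to base change. We write $E_x$ for the fibre of
$\pt E$ at a point $x$ of $P$.

The left adjoint $F_P$ of $U_P$ sends $X$ to the left fibration generated by
$dX\to P$. We set $T_P=U_PF_P$. A morphism $f\colon Q\to P$ gives natural
equivalences $f_!F_Q(X)\simeq F_P(X)$ and natural maps $T_Q(X)\to T_P(X)$, for
$X$ over $\pt Q$. When $f$ is a left fibration, $F_Q(X)\to F_P(X)$ is an
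equivalence by uniqueness of factorizations.

For a point $x$ of $P$, we set $h_x=F_P(\{x\})$. Then $E_x\simeq\Map(h_x,E)$
and $f_!h_x\simeq h_{f(x)}$.
\end{paragr}

\begin{defi}\label{def:ff}
Two points $x$ and $y$ of $P$ are \emph{isomorphic} if $h_x\simeq h_y$. A
morphism $f\colon Q\to P$ is \emph{essentially surjective} if every point of
$P$ is isomorphic to the image of a point of $Q$. It is \emph{fully faithful}
if $f_!$ is fully faithful.
\end{defi}

\subsection{The axioms}

\begin{defi}\label{def:theory}
A \emph{theory of operads} is a presentable quasi-category $\C$, with a
factorization system generated by a set of morphisms, satisfying the following
conditions.
\begin{enumerate}[label=(T\arabic*)]
\item \emph{Sums.} The functor $\Sp\times\C\to\C$, $(K,P)\mapsto K\cdot P$,
preserves limits.
\item \emph{Descent.} The functor $P\mapsto\LF(P)$, $f\mapsto f^*$, takes
colimits to limits.
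\item \emph{Points.} For every $P$, the functor $U_P$ is conservative and
preserves sifted colimits. It is an equivalence when $P$ is a point.
\item \emph{Continuity.} If $A$ is a finite sum of points, the functor
$\C_{A/}\to\C$ sending $A\to P$ to the source of the left fibration it
generates preserves weakly contractible limits.
\item \emph{Images.} The essentially surjective morphisms and the fully
faithful morphisms form a factorization system.
\item \emph{Directedness.} Every point is the target of a morphism which is
not a left fibration.
\end{enumerate}
An \emph{equivalence of theories} is an equivalence of quasi-categories which
preserves and reflects left fibrations. We denote by $\Th$ the large space of
theories of operads and their equivalences.
\end{defi}

\begin{lemma}\label{lemma:ff}
Assume \textup{(T3)}. Then $U_P$ is monadic, and $f\colon Q\to P$ is fully
faithful if and only if $T_Q(X)_y\to T_P(X)_{f(y)}$ is an equivalence for
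every $X$ over $\pt Q$ and every point $y$ of $Q$.
\end{lemma}

\begin{proof}
Monadicity follows from \cite[Theorem 4.7.3.5]{HA}. The maps of the statement
are the fibres of the unit $M\to f^*f_!M$ at $M=F_Q(X)$. The functor $f^*f_!$
preserves sifted colimits, and every $M$ is a geometric realization of free
objects.
\end{proof}

\subsection{The theory associated to an $\infty$-operad}

\begin{prop}\label{prop:slices}
For every $\infty$-operad $O$, the quasi-category $\Op_{/O}$ with its left
fibrations is a theory of operads. In this theory, the notions of
Definition~\ref{def:ff} are the usual ones.
\end{prop}

\begin{proof}
Every morphism from a non-empty $\infty$-operad to $\eta$ has a section, and
$\eta$ has no other retract than itself. Hence the points are the morphisms
$\eta\to O$, and $\pt P=P^\simeq$. Colimits and weakly contractible limits in
$\Op_{/O}$ are computed in $\Op$. So (T1) follows from
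paragraph~\ref{par:op}, while (T2) and (T3) follow from
Proposition~\ref{prop:alg}. The morphism $C_1\to\eta$ gives (T6).

For (T4), let $X$ be a finite set and $A=X\cdot\eta$. The space
\eqref{eq:free} lies over $\coprod_n(X^n)_{h\Sigma_n}$, which does not depend
on $P$. Its fibres are the spaces of morphisms $C_n\to P$ with prescribed
leaves, and these preserve limits in $\Op_{A/}$. Thus $T_P(X)$ preserves
weakly contractible limits in $P$. For such a limit,
$F_{\lim P_j}(X)\to\lim F_{P_j}(X)$ is a morphism of left fibrations which is
an equivalence on points, hence an equivalence.

It remains to prove the last assertion, which implies (T5). By
\eqref{eq:free}, a morphism $h_y\to h_x$ is an operation $(x,\dots,x)\to y$ up
to permutation, and composition multiplies arities. So an equivalence
$h_y\simeq h_x$ is an invertible unary operation. Next, for $f\colon Q\to P$,
the map $T_Q(X)\to Q^\simeq\times_{P^\simeq}T_P(X)$ lies over
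$Q^\simeq\times\coprod_n(X^n)_{h\Sigma_n}$, and its fibres are the maps
induced by $f$ on spaces of operations. All of these occur when $X=Q^\simeq$.
We conclude by Lemma~\ref{lemma:ff}.
\end{proof}

\begin{paragr}\label{par:weak}
Definition~\ref{def:ff} and Lemma~\ref{lemma:ff} apply equally to morphisms of
analytic monads, with algebras in place of left fibrations and colours in
place of points. By paragraph~\ref{par:completion}, a morphism $f$ of $\An$ is
fully faithful, or essentially surjective, if and only if $\widehat f$ is. So
$f$ is a weak equivalence if and only if it has both properties.
\end{paragr}

\begin{rem}
Consider the full subcategories of $\Cat$ consisting of the quasi-categories
whose endomorphisms are invertible, of the idempotent complete ones, and of
the spaces. Each is an accessible localization, stable under $K\cdot{-}$ and
under passing to the source of a left fibration. They satisfy all the axioms
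except (T2), (T5) and (T6), respectively.
\end{rem}

\section{Linear operations}\label{sec:linear}

In this section and the next, $\C$ is a theory of operads. Our first aim is to
show that the functors $T_P$ are analytic. The axioms do not ask them to
preserve any limit in the variable $X$; this will come from (T1).

\subsection{Preliminaries on product-preserving functors}

\begin{paragr}
Let $n$ be a finite set. We denote by $\K_n$ the quasi-category of spaces $K$
with marked points $k_0$ and $k_i$, $i\in n$. Let $\Path\colon\K_n\to\Sp^n$
send $K$ to the family of spaces of paths from $k_i$ to $k_0$. This functor
preserves limits.
\end{paragr}

\begin{lemma}\label{lemma:retract}
Every family of sets $(X_i)_{i\in n}$ is a retract of some $\Path K$.
\end{lemma}

\begin{proof}
Choose a group $\Gamma$ at least as large as all the $X_i$, and let
$K=B\Gamma\amalg\ast$. Put $k_0$ in $B\Gamma$, and put $k_i$ in $B\Gamma$ if
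and only if $X_i$ is non-empty.
\end{proof}

\begin{prop}\label{prop:boole}
Let $G\colon\Sp^n\to\Sp$ preserve sifted colimits. If $G\circ\Path$ preserves
limits, then $G$ is corepresented by a finite set over $n$.
\end{prop}

\begin{proof}
We first check that $G$ preserves products of families of sets $X^\alpha$.
Choose $K^\alpha$ as in the lemma. The map
$G(\prod X^\alpha)\to\prod G(X^\alpha)$ is a retract of the corresponding map
for the $\Path K^\alpha$, which is an equivalence by assumption. In
particular, on families of sets we have $G(X)\simeq\prod_iG_i(X_i)$, where
$G_i$ is obtained by putting a singleton in all places but the $i$-th. The
functor $G_i$, from sets to spaces, preserves products and filtered colimits.

Let $R=G_i(\F)$, pointed by $0$. It inherits an addition and a multiplication.
For $j\ge1$, the group $\pi_j(R\times R)$ is generated by the two axes, on
which the multiplication is constant. The composite of the multiplication with
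the diagonal is the identity, so $\pi_j(R)$ is trivial. The addition makes $R$
a group up to homotopy, so all its components are contractible. Thus $R$ is a
Boolean ring. Since a non-empty set is a retract of a power of $\F$, the
functor $G_i$ takes non-empty sets to sets.

The ring $R$ is finite. Indeed, a sequence $(r_a)$ in $R$ is an element of
$G_i(\F^{\mathbf N})$, and so comes from $G_i(S)$ for a finite subset
$S\subset\F^{\mathbf N}$. Two distinct coordinates $a$ and $b$ agree on $S$,
and then $r_a=r_b$. Hence $R\cong\F^{m_i}$ as a ring, for a finite set $m_i$.
Every map between finite powers of $\F$ is polynomial. It follows that $G_i$
is isomorphic to $X\mapsto X^{m_i}$ on the full subcategory of these powers,
and therefore on their retracts, the non-empty finite sets.

It remains to compute $G_i(\varnothing)$. Let $K=B\Z$, with all marked points
at the base point. A morphism $\ast\to K$ of $\K_n$ is an element of $\Z^n$.
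Let $K'$ be the pullback of the two morphisms given by $0$ and by the $i$-th
basis vector. Then $\Path K'$ is empty in the $i$-th place and a singleton
elsewhere. Since $G\circ\Path$ preserves this pullback, $G_i(\varnothing)$ is
contractible if $0$ and $1$ have the same image in the set $G_i(\Z)$, and is
empty otherwise. The first case occurs exactly when $0=1$ in $R$, that is,
when $m_i$ is empty.

We have shown that $G(X)\simeq\prod_iX_i^{m_i}$ on $\Fin^n$. Both sides
preserve sifted colimits, so they agree on $\Sp^n$.
\end{proof}

\subsection{Linearization of operations}

\begin{paragr}
An \emph{operation} of $P$ consists of a finite set $n$, a family of
\emph{inputs} $x\colon n\to\pt P$, and a point $\theta$ of $T_P(n)$. Its
\emph{output} is the image $y$ of $\theta$ in $\pt P$. One can view $\theta$
as a morphism $h_y\to\coprod_ih_{x_i}$ of $\LF(P)$, or as a transformation
$\prod_iE_{x_i}\to E_y$ natural in $E\in\LF(P)$. In particular, operations can
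be substituted into one another, each point $x$ has an identity operation
$\id_x$, and morphisms of $\C$ preserve these structures.

For $X$ in $\Sp^n$, let $G_\theta(X)$ be the fibre of $T_P(X)\to T_P(n)$ at
$\theta$. By (T3), the functor $G_\theta$ preserves sifted colimits. A section
$s\colon n\to X$ gives a point $T_P(s)(\theta)$ of this fibre, whence a natural
map
\[ \prod_{i\in n}X_i\longrightarrow G_\theta(X). \]
We call $\theta$ \emph{linear} if this map is an equivalence. Since
$G_\theta(n)$ is contractible, the Yoneda lemma shows that this is the only
natural map with this source and target. So $\theta$ is linear as soon as
$G_\theta$ is equivalent to the product functor.
\end{paragr}

\begin{lemma}\label{lemma:path}
Let $A=\coprod_{i\in n}p_i$ be a finite sum of points. The functor
\[ \K_n\times\C_{A/}\longrightarrow\Sp,\qquad(K,P)\longmapsto T_P(\Path K), \]
preserves weakly contractible limits. Here $\Path K$ lies over $\pt P$ by
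means of the family $x\colon n\to\pt P$ given by $A\to P$.
\end{lemma}

\begin{proof}
For $k$ in $K$, let $\iota_k\colon P\to K\cdot P$ be the canonical morphism.
We regard $K\cdot P$ as an object under $A$ using the points
$\iota_{k_i}(x_i)$. A path from $k_i$ to $k_0$ identifies $\iota_{k_i}(x_i)$
with $\iota_{k_0}(x_i)$. This gives a map
$\Path K\to U_P\,\iota_{k_0}^*F_{K\cdot P}(n)$, and by adjunction a morphism
\[ F_P(\Path K)\longrightarrow\iota_{k_0}^*F_{K\cdot P}(n), \]
natural in $K$ and $P$. By (T2), we have $\LF(K\cdot P)\simeq\Fun(K,\LF(P))$,
with $\iota_k^*$ the evaluation at $k$. The object $F_{K\cdot P}(n)$
corresponds to the left Kan extension of $(h_{x_i})$ along $n\to K$. The
morphism above is the one which computes the value of this extension at $k_0$,
so it is an equivalence. Hence
\[ T_P(\Path K)\simeq\pt P\times_{\pt(K\cdot P)}T_{K\cdot P}(n). \]
The right-hand side preserves weakly contractible limits by (T1) and (T4).
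\end{proof}

\begin{prop}\label{prop:linear}
\leavevmode
\begin{enumerate}
\item The linear operations of $P$ form a space $B_P$, and there is a natural
equivalence
\begin{equation}\label{eq:analytic}
\colim_{(n,x,\theta)\in B_P}\;\prod_{i\in n}X_{x_i}\;\simeq\;T_P(X).
\end{equation}
In particular, $T_P$ is an analytic functor and $B_P\simeq T_P(\pt P)$.
\item Every morphism $f\colon Q\to P$ preserves and reflects linearity of
operations, and the transformation $T_Q(X)\to T_P(X)$ is cartesian.
\item Identity operations are linear, and the unit of $T_P$ is cartesian.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $\theta$ be an operation. By the lemma, $G_\theta\circ\Path$ preserves
weakly contractible limits. It also preserves the terminal object. So
$G_\theta$ is corepresented by a finite set over $n$, by
Proposition~\ref{prop:boole}.

Let $\El$ be the quasi-category of elements of the restriction of $T_P$ to
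$\Fin_{/\pt P}$. Its objects are the operations of $P$. The slice
$\El_{/\theta}$ is the quasi-category of elements of $G_\theta$ on $\Fin^n$, so
it has an initial object $\theta'\to\theta$. Moreover, $\theta$ is linear if
and only if its identity is initial in $\El_{/\theta}$. It follows that
$\theta'$ is linear, and that every morphism to a linear operation has a
section. A morphism between linear operations is therefore invertible, so they
span a space $B_P\subset\El$. For the same reason, every morphism from a
linear operation to $\theta$ is initial in $\El_{/\theta}$. Thus
$B_P\times_{\El}\El_{/\theta}$ is contractible.

There is an evident map from the left-hand side of \eqref{eq:analytic} to the
right-hand side. When $X$ is a finite set, its fibre at $\theta$ is
$B_P\times_{\El}\El_{/\theta}$, so it is an equivalence. Both sides preserve
sifted colimits, which gives the general case.

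(ii) Let $\theta$ be an operation of $Q$. The pair $(K,Q)$ is the pullback of
$(K,P)$ and $(\ast,Q)$ over $(\ast,P)$. By the lemma,
$G_\theta\to G_{f(\theta)}$ is an equivalence on every $\Path K$. By
Lemma~\ref{lemma:retract}, it is an equivalence on $\Fin^n$, hence everywhere.
This proves the first assertion. If $\theta$ is linear with inputs $x$, then
by \eqref{eq:analytic} the fibre of $T_Q(X)\to T_Q(\pt Q)$ at $\theta$ and the
fibre of $T_P(X)\to T_P(\pt Q)$ at its image are both identified with
$\prod_iX_{x_i}$. This proves the second.

(iii) If $p$ is a point, $T_p$ is the identity by (T3), so the identity
operation of $p$ is linear. For $x\colon p\to P$, its image $\id_x$ is linear
by (ii). In terms of \eqref{eq:analytic}, the unit of $T_P$ is then the base
change of the map $\pt P\to B_P$, $x\mapsto\id_x$.
\end{proof}

\begin{coro}\label{coro:corep}
For every linear operation $\omega$ of the terminal object, there is an object
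$c_\omega$ such that $\Map(c_\omega,P)$ is naturally the fibre of
$B_P\to B_1$ at $\omega$.
\end{coro}

\begin{proof}
Let $A=\coprod_{i\in n}p_i$ be the sum of the inputs of $\omega$. Consider the
functor on $\C_{A/}$ sending $P$ to the fibre of $T_P(n)\to T_1(n)$ at
$\omega$. It is accessible, and preserves limits by (T4). So it is
corepresented by some $A\to c_\omega$ \cite[Proposition 5.5.2.7]{HTT}. A
morphism $c_\omega\to P$ is then an operation of $P$ over $\omega$, and such
an operation is linear by Proposition~\ref{prop:linear}(ii).
\end{proof}

\subsection{Points of colimits}

\begin{lemma}\label{lemma:colim}
If $P=\colim P_j$, then every point of $P$ is isomorphic to the image of a
point of some $P_j$.
\end{lemma}

\begin{proof}
Suppose first that $P=dX$ is the colimit of a family of points indexed by a
space $X$. By (T2) and (T3), we have $\LF(P)\simeq\Sp_{/X}$, and for $x$ in
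$X$ the object $h_x$ corresponds to $\{x\}\to X$. Let $y$ be any point of $P$,
and let $Y\to X$ correspond to $h_y$. For a space $Z$, the space
$G_{\id_y}(Z)$ is the fibre at the identity of
\[ \Map_{/X}(Y,Z\times Y)\longrightarrow\Map_{/X}(Y,Y), \]
which is $\Map(Y,Z)$. Since $\id_y$ is linear, $Y$ is contractible. So $y$ is
isomorphic to a point coming from $X$.

In general, the counits $d\pt P_j\to P_j$ are essentially surjective. The left
class of a factorization system is stable under colimits, so by (T5) the
morphism $d(\colim\pt P_j)\to P$ is essentially surjective. We conclude by the
first case.
\end{proof}

\section{Intervals and corollas}\label{sec:cells}

The objects $c_\omega$ are so far only known through the morphisms out of
them. We now determine their left fibrations, and deduce that $T_P$ is an
analytic monad.

\subsection{The interval over a point}

\begin{paragr}
Fix a point $p$, and let $P$ be an object over $p$. The only linear operation
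of $p$ is its identity, so all linear operations of $P$ are unary. By
\eqref{eq:analytic}, the monad $T_P$ preserves colimits, and hence so does
$U_P$ \cite[Corollary 4.2.3.5]{HA}. Let $H_P$ be the opposite of the full
subcategory of $\LF(P)$ spanned by the $h_x$; we write $x$ for the object
$h_x$ of $H_P$. The $h_x$ generate $\LF(P)$ under colimits and corepresent
colimit-preserving functors, so
\[ \LF(P)\simeq\Fun(H_P,\Sp) \]
by \cite[Corollary 5.1.6.11]{HTT}. For $f\colon Q\to P$, the functor $f_!$
restricts to $H_Q\to H_P$, and $f^*$ is restriction along this functor. The
space $B_P$ is the space of triples consisting of two points $x,y$ and an
arrow $x\to y$ of $H_P$.

The functor $P\mapsto H_P$ from $\C_{/p}$ to $\Cat$ preserves colimits. Indeed,
$\colim H_{P_j}\to H_{\colim P_j}$ induces an equivalence on $\Fun(-,\Sp)$ by
(T2), so it is fully faithful. It is essentially surjective by
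Lemma~\ref{lemma:colim}.

Let $\omega$ be the image in $B_1$ of the identity operation of $p$, and set
$I_p=c_\omega$. This identity operation gives a morphism $I_p\to p$, and $I_p$
corepresents the functor $P\mapsto B_P$ on $\C_{/p}$. We denote its universal
arrow by $u\colon0\to1$.
\end{paragr}

\begin{thm}\label{thm:interval}
The arrow $u$ defines an equivalence $[1]\simeq H_{I_p}$. In particular,
$\LF(I_p)\simeq\Fun([1],\Sp)$.
\end{thm}

\begin{proof}
Write $I=I_p$ and $H=H_I$. We will use twice that a morphism $Q\to I$ has a
section as soon as $u$ lifts to $Q$.

\emph{The object $0$ is initial in $H$.} Let $E=h_0$, with its canonical point
$e$ over $0$. By paragraph~\ref{par:points}, we have $F_E(\{e\})\simeq E$. So
$h_e$ is terminal in $\LF(E)$, which means that $e$ is initial in $H_E$. Also,
$T_E(\{e\})\simeq T_I(\{0\})$, so $u$ lifts to an arrow with source $e$. We get
a section $s$ of $E\to I$ with $s(0)=e$. Thus $H(0,z)$ is a retract of the
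contractible space $H_E(e,s(z))$.

\emph{Every object of $H$ is equivalent to $0$ or $1$.} By (T5), factor
$(0,1)\colon p\amalg p\to I$ as an essentially surjective morphism to some
$Q$, followed by a fully faithful one. The arrow $u$ lifts to $Q$, so every
point of $I$ comes from $Q$. We conclude by Lemma~\ref{lemma:colim}.

\emph{There is no arrow $1\to0$.} Such an arrow would be a left inverse of
$u$. Every arrow of $H$ is the image of $u$ under an endomorphism of $I$, so
every arrow would have a left inverse. Then $H$ would be a groupoid with an
initial object, hence contractible, and $0\colon p\to I$ would be an
equivalence by (T5). For every $P$ over $p$, the map $\pt P\to B_P$ would
then be an equivalence. So $T_P$ would be the identity monad and $U_P$ an
equivalence. But $U_P$ is the base change along the essentially surjective
morphism $(\pt P)\cdot p\to P$, which would thus be an equivalence by (T5).
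Hence an object over $p$ would be determined by its space of points. By (T3),
every space arises from a left fibration over $p$. So every morphism to $p$
would be a left fibration, contradicting (T6).

\emph{The space $H(1,1)$ is contractible.} Let $W$ be obtained by glueing the
point $1$ of a first copy of $I$ to the point $0$ of a second copy. Let
$\delta\colon I\to W$ classify the composite of the two copies of $u$. Let
$q\colon W\to I$ be the identity on the first copy, and the composite
$I\to p\xrightarrow{1}I$ on the second. Then $q\delta$ classifies $u$, so
$q\delta\simeq\id_I$.

By the previous two steps there is a functor $H\to[1]$ with $0\mapsto0$ and
$1\mapsto1$. Let $H_1$ be its fibre over $1$. Map $H_W\simeq H\amalg_\ast H$ to
$[1]$ by sending the first copy to $0$ and using this functor on the second.
Taking the fibre over $1$ preserves colimits, since it has the right adjoint
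$D\mapsto D^{\triangleleft}$. So the fibre of $H_W$ over $1$ is the
subcategory $H_1$ of the second copy. Now $\delta$ sends $H_1$ into this
fibre, on which $q$ is constant. The identity of $H(1,1)$ is therefore
null-homotopic.
\end{proof}

\subsection{Corollas}

\begin{defi}\label{def:corolla}
A \emph{corolla} is an object $Q$ together with a linear operation $\theta$,
with inputs $(x_i)_{i\in n}$ and output $y$, such that:
\begin{enumerate}
\item every point of $Q$ is isomorphic to $y$ or to some $x_i$;
\item for $X$ in $\Sp^n$ placed over the inputs and $Z$ in $\Sp$ placed over
the output, the maps
\[ X_i\longrightarrow T_Q(X\amalg Z)_{x_i},\qquad
Z\amalg\prod_{i\in n}X_i\longrightarrow T_Q(X\amalg Z)_y \]
given by the unit and by $\theta$ are equivalences.
\end{enumerate}
\end{defi}

\begin{lemma}\label{lemma:corolla}
If $(Q,\theta)$ is a corolla, then taking fibres and the action of $\theta$
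identifies $\LF(Q)$ with the quasi-category of triples consisting of
$X\in\Sp^n$, $Z\in\Sp$ and a map $\prod_iX_i\to Z$.
\end{lemma}

\begin{proof}
The functors from these two quasi-categories to $\Sp^n\times\Sp$ have left
adjoints, preserve sifted colimits and are conservative; for $\LF(Q)$ this
uses (T3) and condition (i). Condition (ii) says that the comparison functor
induces an equivalence of the associated monads. We conclude by
\cite[Corollary 4.7.3.16]{HA}.
\end{proof}

\begin{prop}\label{prop:cover}
Every linear operation $\theta$ of an object $P$ is the image of the operation
of a corolla under a morphism to $P$.
\end{prop}

\begin{proof}
Let $n\to\pt P$ be the inputs of $\theta$, and let $E=F_P(n)$. This object has
canonical points $e_i$, $i\in n$, and $\theta$ is itself a point $q\to E$. For
$X$ in $\Sp^n$ placed over the $e_i$, the left fibration $F_E(X)\to E$ is
$F_P(X)\to F_P(n)$. Since the unit of $T_P$ is cartesian and $\theta$ is
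linear, we get
\[ F_E(X)_{e_i}\simeq X_i,\qquad F_E(X)_\theta\simeq\prod_iX_i. \]

The point $\theta$ of $E$ may have endomorphisms, so we replace it by a new
point. Let $E'$ be obtained by glueing the point $0$ of $I_q$ to the point
$\theta$ of $E$, and let $z$ be the image of $1$ in $E'$. By (T2) and
Theorem~\ref{thm:interval}, an object of $\LF(E')$ is an object $M$ of
$\LF(E)$ together with a map of spaces $M_\theta\to Z$. The left adjoint of
the functor taking fibres at the $e_i$ and at $z$ therefore sends $(X,Z)$ to
$F_E(X)$ with the inclusion $F_E(X)_\theta\to Z\amalg F_E(X)_\theta$. Hence
\[ T_{E'}(X\amalg Z)_{e_i}\simeq X_i,\qquad
T_{E'}(X\amalg Z)_z\simeq Z\amalg\prod_iX_i. \]

By (T5), factor $d(n\amalg\{z\})\to E'$ as an essentially surjective morphism
to some $Q$, followed by a fully faithful one. By Lemma~\ref{lemma:ff}, the
last two formulas also hold in $Q$. In particular $T_Q(n)_z$ is contractible,
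and its point $\theta'$ is a linear operation satisfying condition (ii) of
Definition~\ref{def:corolla}. Condition (i) follows from
Lemma~\ref{lemma:colim}.

Finally, $I_q\to q$ induces a retraction $E'\to E$ sending $z$ to $\theta$.
The image of $\theta'$ in $T_E(n)\simeq\pt E$ lies over $\theta$, and so is
$\theta$. Thus $Q\to E'\to E\to P$ sends $\theta'$ to $\theta$.
\end{proof}

\begin{coro}\label{coro:corolla}
Each $c_\omega$, with its universal operation, is a corolla.
\end{coro}

\begin{proof}
Apply the proposition to the universal operation. By the universal property,
the resulting morphism $Q\to c_\omega$ has a section which preserves the
operation. Both conditions of Definition~\ref{def:corolla} pass to retracts.
\end{proof}

\subsection{Composition of linear operations}

\begin{prop}\label{prop:analytic}
For every object $P$, the monad $T_P$ is analytic.
\end{prop}

\begin{proof}
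By Proposition~\ref{prop:linear}, it remains to see that the multiplication is
cartesian. Let $\theta$ be a linear operation with inputs $(x_i)_{i\in n}$.
For each $i$, let $\theta_i$ be a linear operation with output $x_i$ and with
inputs indexed by $m_i$. Set $m=\coprod_im_i$. We claim that the composite
$\theta\circ(\theta_i)\in T_P(m)$ is linear.

Choose corollas mapping to $P$ as in Proposition~\ref{prop:cover}, one for
$\theta$ and one for each $\theta_i$. Glue the output of the corolla of
$\theta_i$ to the $i$-th input of the corolla of $\theta$. We get a morphism
$W\to P$, and $\theta\circ(\theta_i)$ is the image of the corresponding
composite $\tau$ in $W$. By (T2) and Lemma~\ref{lemma:corolla}, an object of
$\LF(W)$ consists of spaces $X_j$, $Y_i$, $Z$ and of maps
\[ \prod_{j\in m_i}X_j\longrightarrow Y_i,\qquad
\prod_{i\in n}Y_i\longrightarrow Z. \]
In the free object on $X\in\Sp^m$ these maps are equivalences. Thus
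$G_\tau(X)\simeq\prod_{j\in m}X_j$, so $\tau$ is linear. The claim follows
from Proposition~\ref{prop:linear}(ii).

Composition therefore defines a map from the space of families
$(\theta,(\theta_i))$ to $B_P$. By \eqref{eq:analytic}, $T_PT_P(X)$ lies over
this space of families, with fibre the product of the fibres of $X$ at the
inputs of the $\theta_i$. By naturality, the multiplication maps this fibre
identically to the fibre of $T_P(X)\to B_P$ at the composite. So it is
cartesian.
\end{proof}

\section{Unicity of the $(\infty,1)$-category of $\infty$-operads}
\label{sec:unicity}

We can now compare an arbitrary theory of operads with a slice of $\Op$.

\subsection{The nerve of a theory of operads}

\begin{paragr}
Let $\C$ be a theory of operads. The monadic functors
$U_P\colon\LF(P)\to\Sp_{/\pt P}$ are natural in $P$. By
Propositions~\ref{prop:analytic} and \ref{prop:linear}(ii), they define a
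functor $\C\to\An$. Let $O$ be its value at the terminal object. We obtain a
functor
\[ N\colon\C\longrightarrow\An_{/O}. \]
The analytic monad $NP$ has colours $\pt P$, operations $B_P$ and algebras
$\LF(P)$. By paragraph~\ref{par:weak} and (T5), a morphism $f$ of $\C$ is an
equivalence as soon as $Nf$ is a weak equivalence.
\end{paragr}

\begin{prop}\label{prop:unit}
The functor $N$ has a left adjoint $L$, and the unit $T\to NLT$ is a weak
equivalence for every $T$ in $\An_{/O}$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:GHK}, $\An_{/O}$ is generated under colimits by the
morphisms $\eta\to O$ and $C_n\to O$. These correspond to the points $p$ and
to the linear operations $\omega$ of the terminal object. On these generators
the left adjoint is defined, with values $p$ and $c_\omega$
(Corollary~\ref{coro:corep}). Since $\C$ is cocomplete, it is defined
everywhere.

The unit $\eta\to Np$ is an equivalence by (T3). The unit $C_n\to Nc_\omega$
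classifies the universal operation. By Corollary~\ref{coro:corolla}, it is
essentially surjective and fully faithful: these are the two conditions of
Definition~\ref{def:corolla}.

Now let $T=\colim T_j$, and assume that the units of the $T_j$ are weak
equivalences. By (T2) and paragraph~\ref{par:completion}, the unit of $T$
induces on algebras the equivalence
\[ \LF(LT)\simeq\lim\LF(LT_j)\simeq\lim\Alg(T_j)\simeq\Alg(T). \]
So it is fully faithful. It is essentially surjective by
Lemma~\ref{lemma:colim}, applied to $LT=\colim LT_j$.
\end{proof}

\begin{prop}\label{prop:equiv}
The analytic monad $O$ belongs to $\Op$, and $N$ induces an equivalence
$\C\simeq\Op_{/O}$.
\end{prop}

\begin{proof}
Weak equivalences satisfy two out of three. By the triangle identity and the
previous proposition, $N$ sends the counit $LNP\to P$ to a weak equivalence.
So the counit is an equivalence and $N$ is fully faithful. Similarly, if $g$
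is a weak equivalence, then so is $NLg$, and $Lg$ is an equivalence.

Call an object of $\An_{/O}$ \emph{local} if it is local with respect to the
weak equivalences. A weak equivalence between local objects is an equivalence.
Every $NP$ is local, since $L$ inverts weak equivalences. Using the unit, we
see that the essential image of $N$ consists exactly of the local objects.

We describe analytic monads as pairs, by Theorem~\ref{thm:Hau}. Let $p$ be a
point, and let $D$ be the fibre of $\pt1\to\widehat O{}^\simeq$ which contains
$p$. The pullback $\eta'=\eta\times_{\widehat O}O$ is the pair
$D\to\eta^\simeq$. It is local, because
\[ \Map_{/O}(T,\eta')\simeq\Map_{/\widehat O}(T,\eta)
\simeq\Map_{/\widehat O}(\widehat T,\eta). \]
The morphism $Np\simeq\eta\to\eta'$ is a weak equivalence between local
objects. Hence $D$ is contractible. As $\pt1\to\widehat O{}^\simeq$ is
surjective on components, it is an equivalence, and $O$ belongs to $\Op$.

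The objects of $\Op_{/O}$ are local, and every $T$ over $O$ has a weak
equivalence $T\to\widehat T$ to such an object. So they are the only local
objects.
\end{proof}

\begin{thm}\label{thm:main}
For every theory of operads $\C$, the functor $N\colon\C\to\Op_{/O}$ is an
equivalence of theories.
\end{thm}

\begin{proof}
It remains to compare the left fibrations. Let $f\colon E\to P$ be a morphism
of $\C$. By \eqref{eq:analytic}, $T_P(\pt E)$ is the space of linear
operations of $P$ with a lift of their inputs to $E$. So $Nf$ is a left
fibration if and only if $T_E(\pt E)\to T_P(\pt E)$ is an equivalence. By
paragraph~\ref{par:points}, this holds when $f$ is a left fibration.

Conversely, assume that it holds. By Proposition~\ref{prop:linear}(ii), the
map $T_E(X)\to T_P(X)$ is an equivalence for every $X$ over $\pt E$. In other
words, the natural map $\pt M\to\pt f_!M$ is an equivalence when $M\in\LF(E)$
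is free. Both sides preserve sifted colimits, so it is an equivalence for
every $M$, and in particular for $M=E$. Thus $NE\to Nf_!E$ is a morphism of
left fibrations over $NP$ which is an equivalence on colours. It is an
equivalence by Proposition~\ref{prop:alg}. So $E\simeq f_!E$ is a left
fibration over $P$.
\end{proof}

\subsection{The moduli space of theories}

\begin{thm}\label{thm:moduli}
The assignment $O\mapsto\Op_{/O}$ is an equivalence from the space of objects
of $\Op$ to the space $\Th$ of theories of operads.
\end{thm}

\begin{proof}
The map is well defined by Proposition~\ref{prop:slices}. The construction of
$N$ only uses $\C$ and its left fibrations, so it is natural with respect to
equivalences of theories. Hence $\C\mapsto N(1)$ is a map in the other
direction, and Theorem~\ref{thm:main} gives a natural equivalence
$\C\simeq\Op_{/N(1)}$. For $\C=\Op_{/O}$, Proposition~\ref{prop:alg}
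identifies $U_1$ with $\Alg_O(\Sp)\to\Sp_{/O^\simeq}$, naturally in $O$. So
$N(1)\simeq O$, naturally in $O$.
\end{proof}

\begin{coro}\label{coro:cat}
Let $\C$ be a presentable quasi-category with a factorization system generated
by a set of morphisms, satisfying \textup{(T1)--(T5)}, whose terminal object
is a point. Then either $\C\simeq\Sp$, or $\C$ is equivalent as a theory to
$\Cat$, by an equivalence which is unique up to a contractible space of
choices.
\end{coro}

\begin{proof}
The terminal object is the only point. If (T6) fails, then
$\C=\LF(1)\simeq\Sp$ by (T3). Otherwise $\C$ is a theory with $N(1)=\eta$, and
the space of automorphisms of $\eta$ is contractible.
\end{proof}

\begin{rem}
In the same way, a theory for which $U_1$ is the forgetful functor from
$E_k$-algebras to spaces is $\Op_{/E_k}$. For $k=1$, this characterizes
non-symmetric $\infty$-operads, by \cite[Theorem 4.1.3.14]{HA}.
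\end{rem}

\subsection{The universal theory}

\begin{paragr}
By Theorem~\ref{thm:main} and Proposition~\ref{prop:slices}, every slice of a
theory of operads is again one. We call a theory $\C$ \emph{universal} if
$P\mapsto\C_{/P}$ is an equivalence from the space of objects of $\C$ to
$\Th$.

We call $\C$ \emph{symmetric} if $\pt1$ is contractible, $\LF(1)$ is
semiadditive, and $U_1\colon\LF(1)\to\Sp$ is universal for this property. The
last condition means that, for every semiadditive quasi-category
$\mathcal D$, composition with $U_1$ is an equivalence between the
quasi-categories of finite-product-preserving functors from $\mathcal D$ to
$\LF(1)$ and to $\Sp$.
\end{paragr}

\begin{thm}\label{thm:unicity}
For a theory of operads $\C$, the following are equivalent:
\begin{enumerate}
\item $\C$ is equivalent to $\Op$ as a theory;
\item $\C$ is universal;
\item $\C$ is symmetric.
\end{enumerate}
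When they hold, the space of equivalences of theories $\C\simeq\Op$ is
contractible.
\end{thm}

\begin{proof}
We may assume that $\C=\Op_{/O}$. By Theorem~\ref{thm:moduli}, condition (i)
says that $O$ is terminal. The space of equivalences is then the space of
automorphisms of the terminal $\infty$-operad, which is contractible.

By the same theorem, $P\mapsto\C_{/P}$ is identified with the forgetful map
from objects of $\Op_{/O}$ to objects of $\Op$. Its fibre at $P$ is
$\Map(P,O)$. So (ii) also says that $O$ is terminal.

By \cite[Corollary 2.5]{GGN}, the universal functor from a semiadditive
quasi-category to $\Sp$ is the forgetful functor from commutative monoids.
Thus (iii) says that $O$ and the terminal $\infty$-operad have equivalent
monadic functors. By Theorem~\ref{thm:Hau}, this means that $O$ is terminal.
\end{proof}

\begin{coro}
The space of quasi-categories which admit the structure of a symmetric theory
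of operads is contractible.
\end{coro}

\begin{proof}
By the theorem, this space is the component of $\Op$ in the space of large
quasi-categories. Its loop space is the space of autoequivalences of $\Op$,
which is contractible by the main theorem of Ara, Groth and Guti\'errez
\cite{AGG}.
\end{proof}

\end{document}
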